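\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\sS}{\mathsf S}
\newcommand{\sE}{\mathsf E}
\newcommand{\N}{\mathbf N}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\be}{\mathbf e}
\newcommand{\rH}{\mathrm H}
\newcommand{\temp}{\mathrm{temp}}
\newcommand{\fast}{\mathrm{fast}}
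\newcommand{\rig}{\mathrm{rig}}
\newcommand{\mn}{\mathrm{min}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tube}[1]{\mathopen]#1\mathclose[}

\title{The tempered cohomology of singular and open varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a perfect field of characteristic $p$. Bambozzi, Chiarellotto and Vanni defined the tempered cohomology of a regularly embedded $k$-scheme by means of functions of logarithmic growth on its tube, and identified it with crystalline cohomology in the smooth and proper case. We remove smoothness, properness and regularity of the embedding, and we allow coefficients. For every separated $k$-scheme of finite type, their theory agrees with convergent cohomology. After imposing rapid decay at infinity, it agrees with rigid cohomology. Both statements hold with coefficients in $F$-isocrystals. In particular, Monsky--Washnitzer cohomology can be computed with rapidly decreasing series in place of overconvergent ones. An example shows that the Frobenius structure cannot be omitted.
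\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The rigid cohomology of a variety $X$ in characteristic $p$ rests on two analytic conditions. One embeds a compactification $Y$ of $X$ in a smooth formal scheme $P$, and takes differential forms which converge on the open tube of $Y$ and overconverge along $Y\setminus X$. Both conditions serve to make integration possible. But integration multiplies the $j$-th coefficient of a power series by a factor of size at most $j+1$, which suggests that a polynomial scale should suffice. The same scale appears in the theory of $p$-adic differential equations, whose solutions have logarithmic growth at a generic point \cite{DR}.

Following a proposal of Scholze, Bambozzi, Chiarellotto and Vanni \cite{BCV} carried out this idea for the first condition. They replace the open unit disk by the \emph{tempered disk}, whose functions are the series $\sum a_jy^j$ with $|a_j|=O(j^n)$ for some $n$. This gives a tempered tube, and a cohomology $\rH^\bullet_\temp(X)$, for schemes $X$ regularly embedded in the special fiber of $P$. Their main results are that $\rH^\bullet_\temp(X)$ is independent of the regular embedding, and that it is crystalline cohomology when $X$ is smooth and proper \cite[\S 9.3]{BCV}. The comparison is proved by lifting $X$ locally to a smooth formal scheme, in which the tempered tube and the rigid tube coincide. No such lifting exists for singular $X$. For open $X$ they suggest replacing overconvergent series by \emph{fast} series, those with $|a_i|=O(i^{-n})$ for all $n$, and they leave this to future work. Related decay conditions have been studied for $F$-isocrystals by Kramer-Miller \cite{KM}, and for crystalline cohomology by D'Addezio \cite{DA}. We know of no earlier comparison theorem for tempered cohomology beyond the smooth case.

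In this article we prove the comparison in general. Let $Y$ be a separated scheme of finite type over a perfect field $k$, and let $X\subset Y$ be an open subscheme whose complement is locally the zero set of one function. We define groups $\rH^n_\temp(X,Y;E)$ using forms which are tempered along the tube of $Y$ and fast along $Y\setminus X$. Here $E$ is the constant isocrystal, or any $F$-isocrystal on $X$ overconvergent along $Y\setminus X$. Our main result, Theorem \ref{thm:main}, gives canonical isomorphisms
\[
\rH^n_\temp(X,Y;E)\cong \rH^n_\rig(X,Y;E).
\]
There is no hypothesis on the singularities of $X$ or $Y$. Three cases deserve mention.
\begin{enumerate}
\item For $X=Y$ and constant $E$, the left side is the cohomology of \cite{BCV}. It is therefore independent of the embedding, regular or not, and equal to convergent cohomology. For every proper $X$ it is rigid cohomology.
\item For $Y$ proper we obtain a tempered cohomology of an arbitrary variety $X$. It is independent of $Y$, finite dimensional, and equal to $\rH^n_\rig(X,E)$.
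\item For $X$ smooth and affine, the fast completion of a lifting computes Monsky--Washnitzer cohomology with coefficients (Theorem \ref{thm:MW}).
\end{enumerate}
Without a Frobenius structure the comparison fails, already in rank one on $\mathbf G_m$ (Example \ref{exa:liouville}). We do not treat convergent isocrystals without Frobenius structure.

The proof does not compare the two de Rham complexes on a singular tube directly. We show that a whole family of growth conditions satisfies descent, and that all of them give the same answer on a normal crossings pair. The induction on dimension, with its reduction to monogenic covers, is modeled on proofs of proper descent in rigid cohomology \cite{Ts03,ZB}. The use of the pullback of a universal blow-up is borrowed from algebraic $K$-theory \cite{KST}. The treatment of logarithmic poles is a quantitative form of the method of \cite{BC}. What is needed in addition is control of every estimate as the radius of the tube tends to $1$.

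The article is arranged as follows. Section \ref{sec:notation} fixes the notation. Section \ref{sec:estimates} proves three estimates on closed tubes which are uniform in the radius. They take the place of the regularity hypothesis of \cite{BCV}. In Section \ref{sec:functions} we attach a ring to each growth condition and give it a Koszul resolution. Section \ref{sec:cohomology} introduces coefficients and defines the cohomology. Section \ref{sec:descent} contains the descent properties, and Section \ref{sec:comparison} the comparison theorem. Section \ref{sec:MW} treats the Monsky--Washnitzer form of the theory and the counterexample.

\section{Notation}\label{sec:notation}

\begin{itemize}
\item $\V$ is a complete discrete valuation ring of mixed characteristic, with uniformizer $\pi$, fraction field $K$ and perfect residue field $k$. We normalize $|p|=1/p$, so that $|1/n|\le n$. We fix a power $q>1$ of $p$ and put $\eta_r=|\pi|^{1/q^r}$ for $r\in\N$.
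\item A \emph{pair} $(X,Y)$ is a separated $k$-scheme $Y$ of finite type with an open subscheme $X$ such that $Y\setminus X$ is locally the zero set of one function. By Nagata's theorem and a blow-up, every separated $X$ of finite type belongs to a pair with $Y$ proper.
\item A \emph{frame} $(X,Y,P)$ is a pair with a closed immersion $Y\to P_k$, where $P$ is a smooth, separated, quasi-compact formal $\V$-scheme. It is \emph{affine} if $P=\Spf A$ and $X=Y\cap D(g)$ for some $g\in A$. We then write $I=(\pi,f_1,\dots,f_s)$ for the ideal of $Y$. We norm $A_K$ so that its unit ball is $A$, and put $\bar A=A/\pi$. Differentials are continuous.
\item The closed tubes of an affine frame are the affinoids
\[
[Y]_r=\{|f_1|,\dots,|f_s|\le\eta_r\},\qquad [X]_r=[Y]_r\cap\{|g|=1\}.
\]
They are independent of $f$ and $g$, and they exhaust $\tube Y$ and $\tube X$. Their supremum norms are $|\cdot|_{Y,r}$ and $|\cdot|_{X,r}$.
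\item A \emph{coefficient} on $(X,Y)$ is either the constant isocrystal, or an $F$-isocrystal on $X$ overconvergent along $Y\setminus X$. In the second case only, we assume given a lifting $\sigma\colon\V\to\V$ of the $q$-power Frobenius. Our reference for rigid cohomology is \cite{LS}.
\item Constants $C\ge1$ and $0<\rho<1$ may change from line to line, but never depend on the indices $i$ and $r$. Cohomology means that of the underlying complexes of $K$-vector spaces.
\end{itemize}

\section{Uniform estimates on closed tubes}\label{sec:estimates}

Fix an affine frame. Let $B_r$ be the algebra of series $\sum a_Jy^J$ in $y_1,\dots,y_s$ with $a_J\in A_K$ and $|a_J|\eta_r^{|J|}\to0$, with the norm $\|\cdot\|_r=\max|a_J|\eta_r^{|J|}$. Then $\cO([Y]_r)=B_r/(y-f)$. We write $\|\cdot\|_r$ also for the residue norm.

\begin{lem}\label{lem:norms}
For all $r$ and all $h\in\cO([Y]_r)$ we have $|h|_{Y,r}\le\|h\|_r\le|\pi|^{-s-1}|h|_{Y,r}$.
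\end{lem}

\begin{proof}
The first inequality is clear. For the second, by scaling and density, it suffices to show that $h\in A_K$ and $|h|_{Y,r}<1$ imply $\|h\|_r\le|\pi|^{-s}$. Put
\[
\mathfrak a=(\pi,f_1^{q^r},\dots,f_s^{q^r}),\qquad A'=\bigcup_e\pi^{-e}\mathfrak a^e\subset A_K .
\]
Elements of $A'$ have residue norm at most $1$, and $\cO([Y]_r)=\widehat{A'}[1/\pi]$. As $h$ is topologically nilpotent in this ring, some power $h^n$ with $n\ge1$ lies in $A'$. For large $e$ we thus have $\pi^eh\in A$ and $(\pi^eh)^n\in\mathfrak a^{en}$, so $\pi^eh$ is integral over $\mathfrak a^e$. The ring $A$ is regular and $\mathfrak a$ has $s+1$ generators. By the Brian\c con--Skoda theorem of Lipman and Sathaye \cite{LiS}, the integral closure of $\mathfrak a^e$ is contained in $\mathfrak a^{e-s}$. Hence $h\in\pi^{-s}A'$.
\end{proof}

The norm of $B_r$ takes its nonzero values in $\eta_r^{\mathbf Z}$. The associated graded ring is $\gr B_r=\bar A[y][\pi^{\pm1}]$. The next lemma is a division theorem in the style of Grauert and Hironaka.

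\begin{lem}\label{lem:division}
\begin{enumerate}
\item Let $\mu$ be a matrix over $A[y]$. There is $C$ such that, for all $r$, every $h$ in the image of $\mu\colon B_r^a\to B_r^b$ has a preimage of norm at most $C\|h\|_r$.
\item Let $G=\bigoplus_j\bar I^j/\bar I^{j+1}$, where $\bar I=I\bar A$. For large $r$, the graded ring of $\cO([Y]_r)$ for the residue norm is $G[\pi^{\pm1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
For a single $r$, (1) holds because maps of finite modules over an affinoid algebra are strict. So we may take $r$ large.

Let $N\subset A[[y]]^b$ be the $\pi$-saturation of the image of $\mu$. Let $\ini(\bar N)\subset\bar A[y]^b$ be the graded module spanned by the lowest degree forms of the elements of $\bar N=N/\pi N\subset\bar A[[y]]^b$. Choose $n_1,\dots,n_c\in N$ whose reductions have lowest degree forms $\nu_1,\dots,\nu_c$ generating $\ini(\bar N)$. Let $o_j=\deg\nu_j$, and take $r$ so large that $\eta_r^{o_j}>|\pi|$ for all $j$. Then $\|n_j\|_r=\eta_r^{o_j}$, and the class of $n_j$ in $\gr B_r^b$ is $\nu_j$.

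Choose a $k$-basis of $\ini(\bar N)$ consisting of elements $\bar ay^J\nu_j$, and lift them to elements $\beta_\lambda=ay^Jn_j\in N$. Their classes are linearly independent over $k[\pi^{\pm1}]$, so the $\beta_\lambda$ are orthogonal in $B_r^b$. Let $M_r$ be their closed $K$-linear span. Then $\gr M_r=\ini(\bar N)[\pi^{\pm1}]$.

We claim that $N\subset M_r$. Let $h\in N$. Subtracting lowest degree forms successively, we write $\bar h=\sum\bar c_\lambda\bar\beta_\lambda$, with finitely many terms in each degree. A lifting $\sum c_\lambda\beta_\lambda$ of this sum lies in $N\cap M_r$. By saturation it differs from $h$ by an element of $\pi N$. Iterating, $h\in M_r+\pi^eN$ for all $e$, which proves the claim. As $A[y]_K$ is dense in $B_r$, we get $\mu(B_r^a)\subset M_r$.

Conversely, by orthogonality each $h\in M_r$ is a sum $\sum_jQ_jn_j$ with $Q_j\in B_r$ and $\|Q_j\|_r\le|\pi|^{-1}\|h\|_r$. Each $n_j$ is the image under $\mu$ of a fixed element of $A[[y]][1/\pi]^a$, whose norm is bounded independently of $r$. This proves (1), and also that $\mu(B_r^a)=M_r$.

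For (2), take $\mu=(y_1-f_1,\dots,y_s-f_s)$. Its image in $A[[y]]$ is saturated, since the quotient is the $(f)$-adic completion of $A$. Moreover $\bar A[y]/\ini(\bar N)=G$.
\end{proof}

\begin{lem}\label{lem:poles}
There are $C$ and $\rho$ such that, for all $i$, $r$ and $h\in\cO([Y]_r)$,
\[
|g^ih|_{Y,r}\le C\max\bigl(|h|_{X,r},\ \rho^{i/q^r}|h|_{Y,r}\bigr).
\]
\end{lem}

\begin{proof}
For a single $r$, evaluate at the finitely many Shilov points of $[Y]_r$. Each of them either lies in $[X]_r$ or has $|g|<1$.

Now let $r$ be large. The affinoid $[X]_r$ is a closed tube in $\Spf A\langle1/g\rangle$; denote its residue norm by $\|\cdot\|_r'$. By Lemma \ref{lem:division}(2), restriction to $[X]_r$ induces the localization $G[\pi^{\pm1}]\to G[1/g][\pi^{\pm1}]$ on graded rings. As $G$ is noetherian, the kernel is killed by a power $g^l$ independent of $r$. So $\|h\|_r'<\|h\|_r$ implies $\|g^lh\|_r\le\eta_r\|h\|_r$. In every case, therefore, $\|g^lh\|_r\le\max(\|h\|'_r,\eta_r\|h\|_r)$. Iterate, and apply Lemma \ref{lem:norms} to both tubes.
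\end{proof}

\section{Functions with prescribed growth}\label{sec:functions}

A \emph{weight} is a function $w\colon\N^2\to\mathbf R_{\ge0}$ such that $w(i,r)$ is non-decreasing in $r$, non-increasing in $i$, and tends to $0$ as $i\to\infty$. The index $i$ will be a pole order and $r$ will index the tubes.

\begin{dfn}
A \emph{growth class} is a set $\W$ of weights with the following properties. It contains $\rho^{i/q^r}$ for all $0<\rho<1$. For $w,w'\in\W$, $C\ge1$ and each integer $e\ge1$, each of the functions
\[
\max(w,w'),\qquad w(i,r)\,w'(0,r),\qquad C^{r+1}(1+i)^e\,w(\lfloor i/e\rfloor,r+e)
\]
is bounded above by a member of $\W$.
\end{dfn}

\begin{exa}
The following conditions on a weight define growth classes.
\begin{itemize}
\item[$\mn$:] there are $C,\rho$ with $w(i,r)\le C^{r+1}\rho^{i/q^r}$.
\item[$\temp$:] for every $n$ there is $C_n$ with $w(i,r)\le C_n^{r+1}(1+i)^{-n}$.
\item[$\rig$:] for every $r$ there are $C_r$ and $\rho_r<1$ with $w(i,r)\le C_r\rho_r^i$.
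\end{itemize}
To check this, use $(1+i)^n\rho^{i/q^r}\le Cq^{rn}$ (with $C$ depending on $n$ and $\rho$), and replace a function $v$ by $\sup_{i'\ge i,\,r'\le r}v(i',r')$ to make it monotone. Every weight in $\mn$ is bounded by a member of any given growth class. Neither of $\temp$ and $\rig$ contains the other.
\end{exa}

Put $(w*w')(i,r)=\max_{j\le i}w(j,r)w'(i-j,r)$. One of $j$ and $i-j$ is at least $\lfloor i/2\rfloor$. Hence, for $w,w'\in\W$, the function $w*w'$ is bounded by a member of $\W$.

\begin{dfn}
For an affine frame and a null sequence $v=(v(i))_i$, let $\cA_r[v]$ be the set of functions on $[X]_r$ of the form
\[
\sum_{i\ge0}h_ig^{-i},\qquad h_i\in\cO([Y]_r),\quad|h_i|_{Y,r}\le v(i).
\]
For a growth class $\W$ we set
\[
\sR^\W=\bigcup_{w\in\W}\ \prod_r\cA_r[w(\cdot,r)]\ \subset\ \prod_r\cO([X]_r).
\]
This is an $A_K$-algebra. Shifting and restricting defines an algebra endomorphism $\tau\colon(h_r)_r\mapsto(h_{r+1}|_{[X]_r})_r$. We omit $\W$ when it is fixed.
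\end{dfn}

\begin{lem}\label{lem:functorial}
The ring $\sR$ is independent of $g$, functorial in the affine frame, and stable under the continuous derivations of $A$.
\end{lem}

\begin{proof}
A morphism $\alpha\colon(X',Y',P')\to(X,Y,P)$ maps $[Y']_r$ into $[Y]_r$. Since $\alpha(X')\subset X$, we have $g'^e=b\,\alpha^*g+c$ for some $e\ge1$, $b\in A'$ and $c\in I'$. Thus
\[
\alpha^*g^{-i}=b^i\sum_{j\ge0}\binom{i+j-1}{j}c^j\,g'^{-e(i+j)},\qquad|c|_{Y',r}\le|\pi|^{1/q^r}.
\]
So the pullback of an element of weight $w$ has weight at most $(w*w')(\lfloor i/e\rfloor,r)$, where $w'=|\pi|^{i/q^r}$. Taking $\alpha=\mathrm{id}$ gives independence of $g$. A continuous derivation of $A$ has norm at most $|\pi|^{-1}$ for $\|\cdot\|_r$, so the last assertion follows from Lemma \ref{lem:norms}.
\end{proof}

Let $\sT$ be the ring of sequences $(\sum_ih_{i,r}u^i)_r$ of formal series, with $h_{i,r}\in\cO([Y]_r)$ and $|h_{i,r}|_{Y,r}\le w(i,r)$ for some $w\in\W$. For a Banach $A_K$-module $M$, define $\sS(M)$ in the same way, using coefficients in $M\widehat\otimes_{A_K}B_r$ and the norms $\|\cdot\|_r$.

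\begin{pro}\label{pro:koszul}
The Koszul complex of $y_1-f_1,\dots,y_s-f_s$ on $\sS(A_K)$ is a resolution of $\sT$, and the sequence
\[
0\to\sT\xrightarrow{1-gu}\sT\xrightarrow{u\mapsto1/g}\sR\to0
\]
is exact.
\end{pro}

\begin{proof}
The Koszul complex on $B_r$ resolves $\cO([Y]_r)$, because $B_r$ is flat over $A_K[y]$. By Lemmas \ref{lem:norms} and \ref{lem:division}(1), preimages in the augmented complex can be chosen with a bound independent of $r$. Applying this to each coefficient gives the first assertion.

In the displayed sequence only exactness in the middle needs proof. Fix $r$, and suppose that $\sum h_ig^{-i}=0$ on $[X]_r$, with $|h_i|_{Y,r}\le w(i,r)$. Then $\sum h_iu^i=(1-gu)\sum Q_iu^i$, where $Q_i=\sum_{j\le i}h_jg^{i-j}$. We have $|Q_i|_{Y,r}\le w(0,r)$. On $[X]_r$ we also have $Q_i=-\sum_{j>i}h_jg^{i-j}$, so $|Q_i|_{X,r}\le w(i,r)$. With $i'=\lfloor i/2\rfloor$, write
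\[
Q_i=g^{i-i'}Q_{i'}+\sum_{i'<j\le i}h_jg^{i-j}.
\]
Lemma \ref{lem:poles} gives $|Q_i|_{Y,r}\le C\max\bigl(w(i',r),\rho^{i/2q^r}w(0,r)\bigr)$, which is bounded by a member of $\W$.
\end{proof}

Let $A\to A'$ be any map of smooth formal $\V$-algebras, and let $\sR'$ be the ring of the frame $(X',Y',\Spf A')$ obtained by taking inverse images. For a finite projective $A'_K$-module $M$, put $\sR(M)=M\otimes_{A'_K}\sR'$. By Proposition \ref{pro:koszul} for $A'$, the Koszul complex of $(y-f,1-gu)$ on $\sS(M)$ resolves $\sR(M)$. This complex depends only on the Banach $A_K$-module $M$. In particular $\sR(-)$ is a functor, for bounded $A_K$-linear maps, on finite direct sums of such modules $M$, with varying $A'$.

\begin{cor}\label{cor:exact}
The functor $\sR(-)$ takes bounded exact complexes of such modules to exact complexes.
\end{cor}

\begin{proof}
By the open mapping theorem, applied to each coefficient, $\sS(-)$ preserves exactness. Conclude by the Koszul resolution.
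\end{proof}

Finally put $R_r^\dagger=\Gamma([Y]_r,j^\dagger\cO)=\cO([Y]_r)\langle u\rangle^\dagger/(1-gu)$. Proposition \ref{pro:koszul} shows that $R_r^\dagger\subset\cO([X]_r)$ and that $\sR^\rig=\prod_rR^\dagger_r$.

\section{Coefficients and tempered cohomology}\label{sec:cohomology}

\subsection{Sections with prescribed growth}
Let $E$ be a coefficient on a pair, and let $(X,Y,P)$ be an affine frame over that pair. The sections of the realization of $E$ over $[Y]_r$ form a finite projective $R^\dagger_r$-module $E_r$ with connection. If $E$ is constant we put $\sE=\sR$.

Otherwise, choose a $\sigma$-linear lifting $\varphi$ of the $q$-power Frobenius to $A$. Since $\varphi(f_j)\equiv f_j^q\pmod\pi$, it induces contracting maps $\cO([Y]_r)\to\cO([Y]_{r+1})$. For $|\pi|\le\rho<1$, the sets $\cA_r[\rho^{i/q^r}]$ are rings, and
\begin{equation}\label{eq:frob}
\varphi\bigl(\cA_r[\rho^{i/q^r}]\bigr)\subset\cA_{r+1}[\rho^{i/q^{r+1}}].
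\end{equation}
Indeed, if $\varphi(g)=g^q-\pi a$, then $\varphi(g)^{-i}=\sum_j\binom{i+j-1}{j}(\pi a)^jg^{-q(i+j)}$. Hence $h\mapsto(\varphi^rh)_r$ is a ring homomorphism $R_0^\dagger\to\sR^\mn\subset\sR$.

The Frobenius structure gives horizontal semilinear maps $\Phi\colon E_r\to E_{r+1}$. They commute with restriction and their linearizations are bijective. Therefore $e\mapsto(\Phi^re)_r$ identifies
\[
\sE=E_0\otimes_{R_0^\dagger}\sR
\]
with an $\sR$-submodule of $\prod_r\Gamma([X]_r,E)$. It is finite projective. We have $\sE^\W=\sE^\mn\otimes_{\sR^\mn}\sR^\W$ and $\sE^\rig=\prod_rE_r$.

Choose a column $\be_0$ of generators of $E_0$ and put $\be_r=\Phi^r\be_0$. There are matrices $M^\pm$ over $R_0^\dagger$ with $\be_1=M^+\be_0$ and $\be_0=M^-\be_1$ on $[X]_0$. Putting $M_r^\pm=\varphi^r(M^\pm)$ and using \eqref{eq:frob}, we get
\begin{equation}\label{eq:transition}
\be_{r+1}=M_r^+\be_r,\quad\be_r=M_r^-\be_{r+1}\ \text{ on }[X]_r,\qquad M_r^\pm\text{ has entries in }\cA_r[C\rho^{i/q^r}].
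\end{equation}
For constant $E$ take $\be_r=M_r^\pm=1$.

\begin{pro}\label{pro:crystal}
The submodule $\sE$ is independent of $\varphi$ and stable under $\tau$ and $\nabla$. Every morphism of affine frames induces an isomorphism $\sE\otimes_\sR\sR'\cong\sE'$. If $Y=P_k$, then $\sE$ is generated by the constant sequences $(e)_r$ with $e\in E_0$.
\end{pro}

\begin{proof}
Stability under $\tau$ follows from \eqref{eq:transition}. Stability under $\nabla$ follows from the horizontality of $\Phi$ and the inclusion $\varphi^r(\Omega^1_A)\subset\Omega^1_A$.

Base change is clear for a morphism which commutes with the chosen Frobenius liftings. For an arbitrary $\alpha\colon P'\to P$, consider the frame $(X',Y',P'\times P)$ with the lifting $\varphi'\times\varphi$. Both projections commute with Frobenius, so the pullbacks of $\sE'$ and of $\sE$ generate the same module. Restricting to the graph of $\alpha$ gives the assertion. The case $\alpha=\mathrm{id}$ gives independence of $\varphi$.

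If $Y=P_k$, all $[Y]_r$ are equal. Then $\be_r=M^+_{r-1}\cdots M^+_0\be_0$ and $\be_0=M_0^-\cdots M^-_{r-1}\be_r$, and both products have entries in $\cA_r[C^r\rho^{i/q^r}]$.
\end{proof}

\begin{dfn}
The module of \emph{tempered sections} of $E$ is
\[
E^\temp=\ker(1-\tau\colon\sE^\temp\to\sE^\temp)\subset\Gamma(\tube X,E).
\]
The \emph{tempered de Rham complex} of the affine frame is $E^\temp\otimes_A\Omega^\bullet_A$. For any growth class we also put
\[
\cC^\W(X,Y,P)=\operatorname{fiber}\bigl(1-\tau\colon\sE^\W\otimes_A\Omega_A^\bullet\to\sE^\W\otimes_A\Omega_A^\bullet\bigr).
\]
\end{dfn}

The complex $\cC^\rig$ is the homotopy limit of the complexes $E_r\otimes\Omega_A^\bullet$. The $[Y]_r$ form an admissible covering of $\tube Y$, and coherent $j^\dagger\cO$-modules are acyclic on each of them. So $\cC^\rig$ computes the rigid cohomology of the frame. For $\W=\temp$ the limit is not derived, by the following Mittag-Leffler property.

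\begin{pro}\label{pro:ML}
The map $1-\tau$ is surjective on $\sE^\temp$. Hence $E^\temp\otimes\Omega_A^\bullet\to\cC^\temp$ is a quasi-isomorphism.
\end{pro}

\begin{proof}
Given $h\in\cO([Y]_r)$, lift it to $B_r$ using Lemma \ref{lem:norms}, and truncate the series at $|J|<q^r$. This gives $h=a+\delta$ with
\begin{equation}\label{eq:trunc}
a\in A_K,\qquad|a|\le C|h|_{Y,r},\qquad|\delta|_{Y,r'}\le C|\pi|^{q^{r-r'}}|h|_{Y,r}\quad(r'\le r).
\end{equation}

Let $x=(x_r)\in\sE^\temp$. Write $x_r=\xi_r\be_r$, where the row $\xi_r$ has entries in $\cA_r[w_r]$, with $w_r=w(\cdot,r)$ and $w\in\temp$. Replace $w$ by its convolution with $\rho^{i/q^r}$, for $\rho$ as in \eqref{eq:transition}. Then $\cA_{r'}[w_r]$ is stable under multiplication by $\cA_{r'}[\rho^{i/q^j}]$ whenever $j\le r$.

Put $a_{-1}=0$. Applying \eqref{eq:trunc} to each coefficient of $g^{-i}$, define recursively
\[
(a_{r-1}+\xi_r)M_r^-=a_r+\delta_r .
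\]
By induction, there is $C$ with the following two properties. The entries of $a_r$ are series in $g^{-1}$ with coefficients in $A_K$ bounded by $C^{r+1}w_r$; in particular they are defined on all of $\tube X$. For $r'\le r$, the entries of $\delta_r$ lie in $\cA_{r'}[C^{r+1}|\pi|^{q^{r-r'}}w_r]$. On $[X]_r$ we have
\[
x_r=a_r\be_{r+1}-a_{r-1}\be_r+\delta_r\be_{r+1}.
\]
So a solution of $z_r-z_{r+1}=x_r$ is
\[
z_r=-a_{r-1}\be_r+\sum_{j\ge r}\delta_j\be_{j+1}=\Bigl(-a_{r-1}+\sum_{j\ge r}\delta_jM_j^+\cdots M_r^+\Bigr)\be_r,
\]
provided the sum converges. For each $n$, the coefficient of $g^{-i}$ in its $j$-th term is bounded by $(C'C_n)^{j+1}|\pi|^{q^{j-r}}(1+i)^{-n}$, for a constant $C'$. So the sum converges, and its coefficients are bounded by $(C_n')^{r+1}(1+i)^{-n}$. Thus $z\in\sE^\temp$.
\end{proof}

We can now describe the ring $\cO^\temp$ of tempered sections of the constant isocrystal. Let $S$ be the ring of series $\sum a_{iJ}u^iy^J$ over $A_K$ such that for every $n$ there are $n'$ and $C$ with
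\[
|a_{iJ}|\le C\,(1+|J|)^{n'}(1+i)^{-n}.
\]
These series are tempered in $y$ and fast in $u$.

\begin{cor}\label{cor:presentation}
The Koszul complex of $(y-f,1-gu)$ on $S$ is a resolution of $\cO^\temp$. If $X=Y$, the Koszul complex of $y-f$ on $A_K[[y]]_\temp$ is a resolution of
\[
\cO^\temp=\{h\in\cO(\tube Y):\ |h|_{Y,r}\le C^{r+1}\text{ for some }C\text{ and all }r\}.
\]
\end{cor}

\begin{proof}
The kernel of $1-\tau$ on $\sS^\temp(A_K)$ is $S$. To see this, use $\sup_j(1+j)^{n'}\eta_r^j\le Cq^{rn'}$ in one direction, and choose the least $r$ with $q^r\ge|J|$ in the other. The proof of Proposition \ref{pro:ML} shows that $1-\tau$ is surjective on $\sS^\temp(A_K)$ as well. Now take kernels of $1-\tau$ in the resolution of Proposition \ref{pro:koszul}. If $g=1$, then $1-u$ is injective on $S$ with cokernel $A_K[[y]]_\temp$.
\end{proof}

\begin{rmk}
Thus for $X=Y$ we recover the algebra $A_K[[y]]_\temp/(y-f)$ of \cite[\S8]{BCV}, and its de Rham complex is that of \cite[\S9.3]{BCV}. The corollary shows that this algebra is independent of $f$, and that the ideal $(y-f)$ is closed, for an arbitrary closed subscheme $Y$. For $Y=P_k$ we get $A_K[[u]]_\fast/(1-gu)$, as suggested in \cite[\S\S1 and 6]{BCV}.
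\end{rmk}

\subsection{Global definition}
Let $(X,Y,P)$ be any frame. Consider the affine opens of $P$ which give affine frames. By Tate's acyclicity theorem, Corollary \ref{cor:exact} and Proposition \ref{pro:crystal}, the terms of $\cC^\W$ form sheaves on this basis, with no higher \v Cech cohomology. We write $\mathrm R\Gamma_\W(X,Y,P)$ for the hypercohomology of the resulting complex of sheaves. It is computed by the \v Cech complex of any finite covering by such opens. For $X=Y$, constant $E$ and $\W=\temp$, its cohomology is that of \cite[\S9.3]{BCV}.

For a pair which need not be embeddable, choose a finite open covering $(Y_\alpha)$ of $Y$ and affine frames $(X\cap Y_\alpha,Y_\alpha,P_\alpha)$. For a nonempty set $\Lambda$ of indices, $Y_\Lambda=\bigcap_{\alpha\in\Lambda}Y_\alpha$ is closed in $P_\Lambda=\prod_{\alpha\in\Lambda}P_\alpha$, and we obtain an affine frame.

\begin{dfn}
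The groups $\rH^n_\W(X,Y;E)$ are the cohomology groups of the total complex of the \v Cech diagram $\Lambda\mapsto\cC^\W(X\cap Y_\Lambda,Y_\Lambda,P_\Lambda)$.
\end{dfn}

For $\W=\rig$ this is the rigid cohomology of the pair \cite[\S10]{CT}. For $\W=\temp$ we may use the tempered de Rham complexes instead, by Proposition \ref{pro:ML}. Independence of the choices will follow from Theorem \ref{thm:main}.

\section{Descent}\label{sec:descent}

Fix a growth class $\W$ and a coefficient $E$ on a pair $(X_0,Y_0)$ underlying an affine frame. In this section $Y$ is a quasi-projective $Y_0$-scheme, and $X$ is always the inverse image of $X_0$. We omit $X$ from the notation. We shall use the following remark: if $\tau$ acts nilpotently on the cohomology of a complex, then the fiber of $1-\tau$ is acyclic.

\begin{pro}\label{pro:fibration}
A morphism of frames $(Y,P')\to(Y,P)$ which is the identity on $Y$ induces a quasi-isomorphism on $\mathrm R\Gamma_\W$.
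\end{pro}

\begin{proof}
Factor the morphism through its graph, which is a section of the smooth map $P'\times P\to P'$. This reduces us to the case where $P'\to P$ is smooth. The question is local on $Y$. We may therefore assume that the frames are affine, that $I'=(I,z_1,\dots,z_c)$, and that $z$ defines an \'etale map $P'\to P\times\widehat\bA^c$. By the weak fibration theorem \cite[2.3.15--2.3.16]{LS}, the tube $[Y]_{P',r}$ is the product of $[Y]_{P,r}$ with the polydisk $|z_j|\le\eta_r$. Its supremum norm is the Gauss norm.

Expand forms by their total degree $n$ in $z$ and $dz$. Then $\sE'\otimes\Omega^\bullet_{A'}$ is the direct sum of $\sE\otimes\Omega_A^\bullet$ and the subcomplex $N$ of forms with no term of degree $0$. Let $\iota$ be contraction with $\sum z_j\partial/\partial z_j$. Define $H$ on $N$ to be $\tau\iota/n$ in degree $n$. From level $r+1$ to level $r$, this multiplies the norm of the coefficient of each $g^{-i}$ by at most
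\[
\sup_{m\ge0}\,(m+c)(\eta_r/\eta_{r+1})^m\le Cq^r .
\]
So $H$ preserves $N$. Since $\nabla H+H\nabla=\tau$ on $N$, the proposition follows.
\end{proof}

Let $\cF(Y,P)$ be the cone of $\mathrm R\Gamma_\mn(Y,P)\to\mathrm R\Gamma_\W(Y,P)$. We call $Y$ \emph{good} if $\cF(Y,P)$ is acyclic. By Proposition \ref{pro:fibration}, applied to a product of two embeddings, this does not depend on $P$.

\begin{pro}\label{pro:MV}
Let $Y_1,Y_2\subset Y$ be closed subschemes whose union is $Y$ as a set, and put $Y_{12}=Y_1\cap Y_2$. Then there is an exact triangle
\[
\mathrm R\Gamma_\W(Y,P)\to\mathrm R\Gamma_\W(Y_1,P)\oplus\mathrm R\Gamma_\W(Y_2,P)\to\mathrm R\Gamma_\W(Y_{12},P).
\]
In particular, taking $Y_2=\emptyset$, the scheme $Y$ is good if and only if $Y_{\mathrm{red}}$ is.
\end{pro}

\begin{proof}
We may assume that $P$ is affine. We claim that $\tau$ is nilpotent on the cohomology of the complex
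\[
\sT(Y)\to\sT(Y_1)\oplus\sT(Y_2)\to\sT(Y_{12}),
\]
placed in degrees $0,1,2$. Some power of $I_1I_2$ lies in $I$. So there is $e$ such that $[Y]_r\subset[Y_1]_{r+e}\cup[Y_2]_{r+e}$ for all $r$. Also $[Y_{12}]_r=[Y_1]_r\cap[Y_2]_r$. Functions glue, with the same bound on their supremum norms, so $\tau^e$ kills $\rH^0$ and $\rH^1$.

For $\rH^2$, use Lemma \ref{lem:norms} to expand a function on $[Y_{12}]_{r+1}$ as a series $\sum a_{J_1J_2}(f^{(1)})^{J_1}(f^{(2)})^{J_2}$ in the equations of $Y_1$ and $Y_2$. If $|J_1|\ge|J_2|$, then $\eta_r^{|J_1|}\le\eta_{r+1}^{|J_1|+|J_2|}$. So these terms sum to a function on $[Y_1]_r$, with a uniform bound. Likewise the remaining terms sum to a function on $[Y_2]_r$. Hence $\tau$ kills $\rH^2$, and the claim is proved.

By Proposition \ref{pro:koszul}, the claim passes to the same complex formed with $\sR$. It persists after tensoring over $\sR(Y)$ with the projective modules $\sE(Y)\otimes\Omega^j_A$, and so for the total de Rham complex.
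\end{proof}

\begin{pro}\label{pro:blowup}
Let $Y$ be affine, let $Y'$ be its blow-up along a closed subscheme $Z$, and let $Z'\subset Y'$ be the inverse image of $Z$. If $Y'$, $Z'$ and $Z$ are good, then so is $Y$.
\end{pro}

\begin{proof}
Choose an affine frame $(Y,P)$ and generators $a_1,\dots,a_c$ of the ideal of $Z$. Let $Q_1=\bA^c_\V$, let $Q_2$ be its blow-up along the zero section $Q_3$, and let $Q_4=\bP^{c-1}_\V$ be the exceptional divisor. Put $P_\nu=P\times\widehat Q_\nu$, and embed $Y$ in $P_1$ by means of $a$. Its inverse images in $P_3$ and $P_4$ are $Z$ and $\bP_Z^{c-1}$. Its inverse image $\widetilde Y$ in $P_2$ is, as a set, the union of $Y'$ and $\bP_Z^{c-1}$. These two subschemes meet in $Z'$.

For each $j$ there is an exact triangle
\[
\mathrm R\Gamma(Q_1,\Omega^j)\to\mathrm R\Gamma(Q_2,\Omega^j)\oplus\mathrm R\Gamma(Q_3,\Omega^j)\to\mathrm R\Gamma(Q_4,\Omega^j);
\]
see \cite[de Rham Cohomology, ``Blowing up and de Rham cohomology'']{St}. Using the standard affine charts, this says that a certain bounded \v Cech complex of flat $\V$-modules is exact. It remains exact after tensoring with $\Omega^{j'}_A$, completing $\pi$-adically and inverting $\pi$. Thus the analogous \v Cech complex for the $\Omega^j_{P_\nu}[1/\pi]$ is an exact complex of Banach modules over $\cO(P_1)_K$. Apply Corollary \ref{cor:exact}, tensor with $\sE(Y,P_1)$, and filter the de Rham complexes by degree. Doing this for both $\mn$ and $\W$, we get an exact triangle
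\[
\cF(Y,P_1)\to\cF(\widetilde Y,P_2)\oplus\cF(Z,P_3)\to\cF(\bP^{c-1}_Z,P_4).
\]
As $Y'$ and $Z'$ are good, $\cF(\widetilde Y,P_2)\to\cF(\bP_Z^{c-1},P_2)$ is a quasi-isomorphism by Proposition \ref{pro:MV}. So is $\cF(\bP_Z^{c-1},P_2)\to\cF(\bP_Z^{c-1},P_4)$, by Proposition \ref{pro:fibration}. Hence $\cF(Y,P_1)\simeq\cF(Z,P_3)\simeq0$.
\end{proof}

\begin{pro}\label{pro:trace}
Let $Y$ be affine and let $Y'=\Spec\cO(Y)[T]/(T^c+a_1T^{c-1}+\dots+a_c)$, with $c\ge1$. If $Y'$ is good, then so is $Y$.
\end{pro}

\begin{proof}
Embed $Y$ in $P_1=P\times\widehat\bA^c=\Spf A_1$ by means of $a$. Let $x_1,\dots,x_c$ be the coordinates, and put
\[
A_2=A_1[T]/(T^c+x_1T^{c-1}+\dots+x_c).
\]
Then $P_2=\Spf A_2$ is smooth, since $x_c$ can be eliminated. It is finite free over $P_1$, and the inverse image of $Y$ is $Y'$. Proposition \ref{pro:koszul} gives $\sR(Y',P_2)=\sR(Y,P_1)\otimes_{A_1}A_2$. So the de Rham complex of $(Y',P_2)$ is $\sE(Y,P_1)\otimes_{A_1}\Omega^\bullet_{A_2}$.

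There is an $\Omega^\bullet_{A_1}$-linear map of complexes $\operatorname{Tr}\colon\Omega^\bullet_{A_2}\to\Omega^\bullet_{A_1}$ with $\operatorname{Tr}(1)=c$. It is obtained by completing the trace for the universal polynomial; see \cite[de Rham Cohomology, ``Trace maps on de Rham complexes'']{St} and \cite[\S8]{MW}. The map $1\otimes c^{-1}\operatorname{Tr}$ commutes with $\nabla$, with $\tau$, and with change of growth class. It exhibits $\cF(Y,P_1)$ as a retract of $\cF(Y',P_2)$.
\end{proof}

\section{The comparison theorem}\label{sec:comparison}

We first compute the cohomology of a normal crossings pair.

\begin{pro}\label{pro:snc}
Let $(X,Y,P)$ be an affine frame with $Y=P_k$. Suppose that $P$ has \'etale coordinates $t_1,\dots,t_d$ and that $g=t_1\cdots t_a$. Suppose that $E_0=\cE\otimes_{A_K}R_0^\dagger$, where $\cE$ is a finite projective $A_K$-module with an integrable connection having logarithmic poles and nilpotent residues along $g=0$. Then, for every growth class, the natural map $\cE\otimes\Omega_A^\bullet(\log)\to\cC^\W(X,Y,P)$ is a quasi-isomorphism.
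\end{pro}

\begin{proof}
Let $L$ be the de Rham complex of $E$ on the affinoid $\tube X$. Norm it by writing $\cE$ as a summand of a free module and using the standard basis of logarithmic forms. Multiplication by $g$ is an isometry. Let $L_i=g^{-i}\cE\otimes\Omega^\bullet_A(\log)$, a closed subcomplex of $L$. By Proposition \ref{pro:crystal}, $\sE\otimes\Omega_A^\bullet$ consists of the sequences $(\omega_r)$ with
\[
\omega_r=\sum_i\omega_{i,r},\qquad\omega_{i,r}\in L_i,\qquad|\omega_{i,r}|\le w(i,r)\quad\text{for some }w\in\W .
\]

\emph{Step 1: a polynomial bound.} For $l\le a$ let $\theta_l=\nabla(t_l\partial_l)$, acting on the coefficients of logarithmic forms. We claim that
\begin{equation}\label{eq:dwork}
\Bigl|\binom{\theta_l}{n}\Bigr|\le C(1+n)^b\quad\text{on }L,\text{ for some }b\text{ and all }n.
\end{equation}
This is a bound of Dwork--Robba type \cite{DR}, and it follows from Proposition \ref{pro:crystal} applied to the projections from $(X,Y,P\times P)$ with the class $\mn$. Indeed, on the $r$-th closed tube of $X$ in $P\times P$ we have $p_2^*\be_0=\Xi_r\,p_1^*\be_0$, with $|\Xi_r|\le C^{r+1}$. This tube is a polydisk of radius $\eta_r$ over $\tube X$, and the identification is given by the Taylor series. Hence $|\nabla(\partial_l)^n\be_0/n!|\le C^{r+1}\eta_r^{-n}$. Take the least $r$ with $q^r\ge n$. The Leibniz rule and the identity $\binom{\theta_l}{n}=t_l^n\nabla(\partial_l)^n/n!$ give \eqref{eq:dwork}.

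\emph{Step 2: a contraction of $L_i/L_0$.} Choose $\nu$ with $\theta_l^\nu\cE\subset t_l\cE$ for all $l\le a$. Put
\[
\beta_i(x)=\binom{x+i}{i}^{\nu},\qquad\gamma_i(x)=\frac{1-\beta_i(x)}{x}.
\]
The operator $(\theta_l+j)^\nu$ lowers a pole of order $j$ along $t_l=0$ by one. So $\prod_l\beta_i(\theta_l)$ maps $L_i$ into $L_0$. The polynomial $\beta_i$ is integer valued, so $\beta_i=1+\sum_{n=1}^{\nu i}c_n\binom xn$ with $c_n\in\mathbf Z$. Thus
\[
\gamma_i=-\sum_{n=1}^{\nu i}\frac{c_n}{n}\binom{x-1}{n-1},
\]
and $\binom{x-1}{n-1}$ is an integral combination of the $\binom xm$ with $m<n$. By \eqref{eq:dwork}, the norms of $\beta_i(\theta_l)$ and $\gamma_i(\theta_l)$ grow at most polynomially in $i$.

Let $\iota_l$ be contraction with $t_l\partial_l$, so that $\theta_l=\nabla\iota_l+\iota_l\nabla$. Set
\[
H_i=\sum_l\iota_l\,\gamma_i(\theta_l)\prod_{l'<l}\beta_i(\theta_{l'}).
\]
Then $\nabla H_i+H_i\nabla=1-\prod_l\beta_i(\theta_l)$, and $H_i$ preserves $L_0$ and $L_i$. So $H_i$ is a contracting homotopy of $L_i/L_0$. Its norm is at most $C(1+i)^b$, after increasing $b$.

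\emph{Step 3: summation.} Let $\mathsf L\subset\sE\otimes\Omega_A^\bullet$ be the subcomplex of sequences with all $\omega_r\in L_0$. We show that the quotient is acyclic. Suppose that $\nabla\omega\in\mathsf L$. Fix $r$ and work in $L/L_0$. Put $\Sigma_i=\sum_{j\le i}\omega_{j,r}$. Since $\nabla\omega_r=0$ in the quotient, $|\nabla\Sigma_i|\le Cw(i,r)$. The elements
\[
\zeta_i=\Sigma_i-H_i\nabla\Sigma_i\in L_i/L_0
\]
are cycles. They satisfy $\zeta_0=0$, $\zeta_i\to\omega_r$ and $|\zeta_i-\zeta_{i-1}|\le C(1+i)^bw(i-1,r)$. Therefore
\[
\omega_r=\nabla\sum_{i\ge1}H_i(\zeta_i-\zeta_{i-1})\quad\text{in }L/L_0 .
\]
The $i$-th term lifts to an element of $L_i$ of norm at most $C(1+i)^{2b}w(i-1,r)$. This is bounded by a member of $\W$, so $\omega$ is a boundary modulo $\mathsf L$.

Finally, $\mathsf L$ consists of the sequences in $L_0$ bounded by $w(0,r)$ for some $w\in\W$. Partial sums of such a sequence satisfy the same bound. So $1-\tau$ is surjective on $\mathsf L$, and its kernel is $L_0$.
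\end{proof}

We recall the two theorems on alterations that we need. Let $(X,Y)$ be a pair with $Y$ integral and affine and $X\neq\emptyset$, and let $E$ be a coefficient on it. Then there is a projective alteration $Y_1\to Y$ with these properties: $Y_1$ is smooth and integral; the inverse image of $Y\setminus X$ is a strict normal crossings divisor; and the pullback of $E$ extends to a convergent log-isocrystal on $Y_1$ with nilpotent residues. For constant $E$ this is de Jong's theorem \cite[Theorem 4.1]{dJ}. In general one first applies de Jong's theorem to make $X$ smooth, and then Kedlaya's semistable reduction theorem for partial compactifications \cite[Theorem 2.4.4]{K4}, formulated in \cite[\S3.4]{K2}. On a lifting of a small affine open of $Y_1$, the log-isocrystal is a module $\cE$ as in Proposition \ref{pro:snc} \cite[\S6.4]{K1}.

\begin{thm}\label{thm:main}
Let $E$ be a coefficient on a pair $(X,Y)$, and let $\W$ be a growth class. For every affine frame over $(X,Y)$, the natural maps
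\[
\cC^\W\longleftarrow\cC^\mn\longrightarrow\cC^\rig
\]
are quasi-isomorphisms. Consequently $\rH^n_\W(X,Y;E)$ is independent of all choices and canonically isomorphic to rigid cohomology. In particular
\[
\rH^n_\temp(X,Y;E)\cong\rH^n_\rig(X,Y;E)\qquad\text{for all }n.
\]
\end{thm}

\begin{proof}
Since $\rig$ is itself a growth class, it is enough to treat the left arrow. Let $(X_0,Y_0)$ underlie the given affine frame. In the language of Section \ref{sec:descent}, we prove by induction on $d$ that every quasi-projective $Y_0$-scheme $Y$ of dimension at most $d$ is good. The empty scheme is good.

By Zariski descent we may assume that $Y$ is affine. An irreducible component meets the union of the others in dimension less than $d$. So, by Proposition \ref{pro:MV} and induction, we may assume that $Y$ is integral. If $X$ is empty, all the complexes vanish. Otherwise choose an alteration $Y_1\to Y$ as above. Each sufficiently small affine open of $Y_1$ lifts to a frame as in Proposition \ref{pro:snc}, and is therefore good. By Zariski descent, $Y_1$ is good.

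Write $k(Y_1)=k(Y)(x_1,\dots,x_m)$. Put $Y^{(0)}=Y$. Inductively, rescale $x_j$ so that its minimal polynomial over $k(Y^{(j-1)})$ has coefficients in $\cO(Y^{(j-1)})$, and put $Y^{(j)}=\Spec\cO(Y^{(j-1)})[x_j]$. Each $Y^{(j)}\to Y^{(j-1)}$ is of the form considered in Proposition \ref{pro:trace}.

The $x_j$ are integral over $\cO(Y)$ and $Y_1$ is normal. So $Y_1\to Y$ factors through a projective birational morphism $Y_1\to Y^{(m)}$. Such a morphism is the blow-up of a nonzero ideal \cite[Theorem 8.1.24]{Liu}. Its center and exceptional divisor have dimension less than $d$, so they are good. By Proposition \ref{pro:blowup}, $Y^{(m)}$ is good. By Proposition \ref{pro:trace}, applied $m$ times, $Y$ is good.

The quasi-isomorphisms are natural in the affine frame. They therefore pass to \v Cech diagrams, compatibly with refinements and with products of embeddings. This gives the global statements.
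\end{proof}

\begin{cor}\label{cor:closed}
Let $X$ be any closed subscheme of the special fiber of a smooth, separated, quasi-compact formal $\V$-scheme. The inclusion of tempered forms into all analytic forms on $\tube X$ induces an isomorphism from $\rH^\bullet_\temp(X)$ to convergent cohomology. If $X$ is proper, then $\rH^\bullet_\temp(X)\cong\rH^\bullet_\rig(X)$. The same holds with coefficients in any convergent $F$-isocrystal.
\end{cor}

\begin{proof}
Take $X=Y$ and $g=1$. Then $\sR^\mn=\sR^\temp\subset\sR^\rig=\prod_r\cO([X]_r)$, so the comparison map is the stated inclusion.
\end{proof}

\begin{cor}
Let $X$ be a separated $k$-scheme of finite type, and let $E$ be constant or an overconvergent $F$-isocrystal on $X$. For any pair $(X,Y)$ with $Y$ proper, $\rH^n_\temp(X,Y;E)$ is canonically isomorphic to $\rH_\rig^n(X,E)$. It is therefore independent of $Y$, functorial in $X$, and finite dimensional.
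\end{cor}

\begin{proof}
Combine Theorem \ref{thm:main} with the finiteness of rigid cohomology \cite{GK,K06}.
\end{proof}

\section{Tempered Monsky--Washnitzer cohomology}\label{sec:MW}

Let $B$ be a smooth $\V$-algebra, with weak completion $B^\dagger$ and $\pi$-adic completion $\widehat B$. Choose weak generators $b_1,\dots,b_N$ of $B^\dagger$, and define the \emph{fast completion}
\[
B^\fast=\Bigl\{\sum_Jc_Jb^J:\ c_J\in K,\ |c_J|=O\bigl((1+|J|)^{-n}\bigr)\text{ for all }n\Bigr\}\subset\widehat B_K .
\]
Given finitely many elements of $B^\dagger$, there is $c$ such that every monomial of degree $i$ in them has the form
\begin{equation}\label{eq:weak}
\sum_{e\ge0}\pi^eQ_e(b),\qquad Q_e\in\V[x_1,\dots,x_N],\quad\deg Q_e\le c(i+e).
\end{equation}
For each $n$, the function $|\pi|^e(1+i)^{-n}(1+i+e)^{n}$ of $(i,e)$ is bounded. It follows that $B^\fast$ is independent of the generators and functorial in $B^\dagger$.

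\begin{thm}\label{thm:MW}
Let $M$ be the $B^\dagger_K$-module with connection attached to the constant isocrystal, or to an overconvergent $F$-isocrystal, on $\Spec B_k$. Then
\[
M\otimes_B\Omega^\bullet_B\longrightarrow M\otimes_{B^\dagger_K}B^\fast\otimes_B\Omega_B^\bullet
\]
is a quasi-isomorphism.
\end{thm}

\begin{proof}
Weakly complete smooth liftings exist and are unique up to isomorphism \cite[Theorem 2.4.4]{vdP}. So in the constant case we may assume that $\V=W(k)$, and in all cases we may assume that $M$ has a Frobenius structure.

\emph{Affine space.} Let $B=\V[x_1,\dots,x_N]$, and use the frame $(\bA^N_k,\bP_k^N,\widehat\bP^N)$. On each standard chart $U$, and on each intersection of charts, the tower $(E_r)$ is constant. Theorem \ref{thm:main} and Propositions \ref{pro:crystal} and \ref{pro:ML} then show that the inclusion of the de Rham complex of $M\otimes R_0^\dagger(U)$ into that of $M\otimes\cO^\temp(U)$ is a quasi-isomorphism. Now $M$ is projective, and the forms $dx_j$ are a basis on $\bA^N$. So it suffices to see that the \v Cech complexes of $R_0^\dagger$ and $\cO^\temp$ resolve $B_K^\dagger$ and $B^\fast$.

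Let $D$ be the hyperplane at infinity. Let $\Pi(U)$ be the space of sequences of sections $h_i\in\Gamma(U,\cO(iD))_K$ whose norms decrease faster than every power of $i$. By Corollary \ref{cor:presentation}, $\cO^\temp(U)$ is the cokernel of the injective map $(h_i)\mapsto(h_i-h_{i-1})$ on $\Pi(U)$. For $i\ge0$, the \v Cech complex of $\cO(iD)$ on $\widehat\bP^N$ resolves the polynomials of degree at most $i$, already over $\V$. Hence the \v Cech complex of $\Pi$ has cohomology only in degree $0$, and that of $\cO^\temp$ resolves $B^\fast$. The same argument with geometric decay treats $R_0^\dagger$.

\emph{Schemes \'etale over affine space.} Suppose that $\Spec B$ is \'etale over $\bA^N_\V$. By \cite[Proposition 5.2.1]{Ach}, there is a finite \'etale map $\Spec B_k\to\bA_k^N$. It lifts to a finite \'etale map $\V[x]^\dagger\to B^\dagger$ \cite[\S6]{MW}. Choose module generators $b_1=1,b_2,\dots,b_l$. Their multiplication table has finitely many entries. So a monomial of degree $i$ in $x$ and $b$ is a combination of the $b_j$ whose coefficients are of the form \eqref{eq:weak} in $x$. This gives $B^\fast=B^\dagger\otimes_{\V[x]^\dagger}\V[x]^\fast$. The direct image of $M$ is an overconvergent $F$-isocrystal on $\bA^N_k$ \cite[\S5]{Ts02}, with the same two de Rham complexes. We are reduced to the previous case.

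\emph{The general case.} Embed $\Spec B$ in $\bA^N_\V$, and choose a complement $\mathcal N$ of its tangent bundle in the trivial bundle. The map $\mathcal N\to\bA_\V^N$, $(x,v)\mapsto x+v$, is \'etale on a principal open neighborhood $\mathcal U$ of the zero section. The scheme $\Spec B$ is a retract of $\mathcal U$. So the map in the theorem is a retract of the corresponding map for the pullback of $M$ to $\mathcal U$.
\end{proof}

The last example shows that the Frobenius structure is needed. It is a variant of the classical one with a Liouville exponent: here the exponent is harmless for overconvergent series, but not for fast ones.

\begin{exa}\label{exa:liouville}
Put $e_j=2^{2^j}$, $n_j=\sum_{l\le j}p^{e_l}$ and $\alpha=-\sum_{j\ge0}p^{e_j}\in\mathbf Z_p$. Let $M$ be the overconvergent isocrystal of rank one on $\mathbf G_m$ with connection $d+\alpha\,dt/t$. Its de Rham complex is the operator $t^n\mapsto(n+\alpha)t^n$ on Laurent series.

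Let $n\in\mathbf Z$ and $j\ge1$ satisfy $2|n|_\infty<p^{e_j}$. Then $|n-n_{j-1}|_\infty<p^{e_j}$, and so $v_p(n+\alpha)\le e_j$. Taking the least such $j$ and using $e_j=e_{j-1}^2$, we find
\[
v_p(n+\alpha)=O\bigl(\log^2(2+|n|_\infty)\bigr).
\]
Thus the operator is bijective on overconvergent Laurent series, and the rigid cohomology of $M$ vanishes.

On the other hand, $|n_j+\alpha|=p^{-e_j^2}\le(n_j/2)^{-e_j}$. So for every infinite set $\Lambda\subset\N$ the series $\sum_{j\in\Lambda}(n_j+\alpha)t^{n_j}$ is fast. Consider a nontrivial linear combination of such series, for pairwise disjoint sets $\Lambda$. It has a unique formal preimage, and the coefficients of this preimage do not tend to zero. Hence $\rH^1$ of the fast de Rham complex of $M$ is infinite dimensional.
\end{exa}

\end{document}
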